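# The condensation spectra of models of set theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enayat proved that every countable condensable model of ZF is cofinally condensable, and suspected that this fails for some uncountable model. We show that it fails in every uncountable cardinality and for every consistent extension of ZFC. We also determine exactly which linear orders occur as the set of ordinals at which a model of ZFC condenses. Finally, we strengthen Enayat's existence theorem for definably well-founded cofinally condensable models. We obtain such models in every infinite cardinality, and we replace his large cardinal hypothesis by a strictly weaker one that is also necessary.

## 1. Introduction

Let $M\models\mathrm{ZF}$ and write $M(\alpha)=(V_\alpha,\in)^M$. Let $\mathrm{WF}(M)$ be the well-founded part of $M$, identified with its transitive collapse, and let $\mathbb L_M=\mathbb L_{\infty,\omega}\cap \mathrm{WF}(M)$. Define the *condensation spectrum*
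$$\mathrm{Cond}(M)=\{\alpha\in \mathrm{Ord}^M: M\cong M(\alpha)\prec_{\mathbb L_M}M\}.$$
Following Enayat [E], $M$ is *condensable* if $\mathrm{Cond}(M)$ is nonempty, and *cofinally condensable* if $\mathrm{Cond}(M)$ is unbounded in $\mathrm{Ord}^M$. It is *definably well-founded* if every element that is first-order definable without parameters lies in $\mathrm{WF}(M)$. The theory $\mathrm{ZF}(\mathbb L_M)$ is ZF with Separation and Collection for all formulas of $\mathbb L_M$.

### Previous results

- By work of Barwise and Schlipf [BS, S], countable recursively saturated models of ZF, and more generally resplendent ones, are cofinally condensable. These models are $\omega$-nonstandard.
- Enayat [E, Theorem A] constructed a countable, definably well-founded, cofinally condensable model of ZFC. He assumed that ZFC + "there is an inaccessible cardinal" has a well-founded model. Answering a question of Switzer, he outlined an uncountable example from a weakly compact cardinal [E, Remark 3.5].
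- Enayat [E, Theorem B] proved that every countable condensable model of ZF is cofinally condensable. In [E, Remark 4.7] he writes that he suspects this fails for some uncountable model, but has been unable to verify it.

I know of no later improvement of these results.

### New results

Call a linear order $I$ *self-similar* if $I\cong\{k\in I:k<i\}$ for every $i\in I$. Examples are $\varnothing$, the negative integers, $\mathbb Q$ and $\mathbb R$. Equivalently, $I$ with a last point added is lower 1-transitive in the sense of [BC].

**Theorem 1.** *Let $K$ be a countable condensable model of ZFC and let $\nu$ be an uncountable cardinal.*

*(a) $K$ has a cofinally condensable $\mathbb L_K$-elementary rank extension of cardinality $\nu$.*

*(b) For every self-similar order $I$ with $|I|\le\nu$, $K$ has an $\mathbb L_K$-elementary rank extension $M$ of cardinality $\nu$ such that $\mathrm{Cond}(M)$ is bounded in $\mathrm{Ord}^M$ and has order type $I$. Moreover, $M(\beta)\not\cong M$ for every $\beta\notin\mathrm{Cond}(M)$.*

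*These extensions have the same well-founded part as $K$.*

When $I$ is the order of the negative integers, $M$ is condensable and there is a *largest* $\beta$ with $M(\beta)\cong M$.

**Corollary 2.** *Let $T$ be a consistent extension of ZFC in the language of set theory, and let $\nu$ be uncountable. The order types of $\mathrm{Cond}(M)$, for models $M\models T$ of cardinality $\nu$, are exactly the self-similar orders of cardinality at most $\nu$. In particular, $T$ has a condensable model of cardinality $\nu$, and this model can be chosen not to be cofinally condensable.*

*For countable $M$, by contrast, $\mathrm{Cond}(M)$ is empty or has order type $\mathbb Q$.*

**Theorem 3.** *The following are equivalent.*

1. *ZFC has a definably well-founded condensable model.*
2. *ZFC has a definably well-founded model $K$, possibly well-founded, that satisfies $\mathrm{ZF}(\mathbb L_K)$.*
3. *In every infinite cardinality, ZFC has a definably well-founded cofinally condensable model.*
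4. *For every uncountable $\nu$ and every self-similar $I$ with $|I|\le\nu$, ZFC has a definably well-founded model $M$ of cardinality $\nu$ in which $\mathrm{Cond}(M)$ is bounded and has order type $I$.*

Condition (2) is strictly weaker than the hypothesis of [E, Theorem A]; see the end of Section 6.

The idea behind Theorem 1(b) is to mark certain regular cardinals by giving them external cofinality $\omega_1$, while all other regular cardinals keep external cofinality $\omega$. The marked cardinals form one $\omega$-sequence below each intended condensation point, and every isomorphism must respect them. The main work is to place the marks without destroying the intended isomorphisms.

The constructions use the axiom of choice inside the models. I make no corresponding claim for models in which it fails.

## 2. Preliminaries

Ranks, cardinal arithmetic, regularity and suprema are computed in the model under discussion. The *external cofinality* of an ordinal of a model is the true cofinality of its set of predecessors. An ordinal of $M$ is *standard* if it lies in $\mathrm{WF}(M)$.

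Inside a model, let $F_\eta$ be the set of $\mathbb L_{\infty,\omega}$-formulas in $V_\eta$, and let $\prec_\eta$ denote elementarity for $F_\eta$. Formulas have finitely many free variables. Then $\mathbb L_M$ is the union of the $F_\eta$ for standard $\eta$, and $\mathbb L_M\subseteq F_\eta$ for every nonstandard $\eta$.

We use the following standard facts; see [B] and [E, §2].

- $\mathrm{WF}(M)$ satisfies KP, so the usual recursive syntactic constructions stay within $\mathbb L_M$. In particular, each $w\in\mathrm{WF}(M)$ is defined by an $\mathbb L_M$-formula, uniformly in $w$.
- For set structures in $M$, internal and external satisfaction agree on $\mathbb L_M$.
- *Overspill.* If $M$ is nonstandard, a definable class containing all standard ordinals contains a nonstandard ordinal.

We also use three results of [E].

**(E1)** [E, Proposition 2.8] If $M\models\mathrm{ZF}(\mathbb L_M)$ and $\eta$ is standard, then $M(\beta)\prec_\eta M$ for unboundedly many $\beta$. (The result is stated there for formulas of depth less than $\eta$, which include those in $F_\eta$.)

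**(E2)** [E, Lemma 4.5] A condensable model $M$, of any cardinality, satisfies $\mathrm{ZF}(\mathbb L_M)$.

**(E3)** [E, Theorem B] A countable condensable model is cofinally condensable.

Every member of $\mathrm{Cond}(M)$ is nonstandard, since a well-founded model is not isomorphic to a proper rank-initial segment of itself.

**Hulls.** Suppose $K\prec R\models\mathrm{ZFC}$, and every element of $A\subseteq R$ belongs in $R$ to some element of $K$. Put
$$K[A]=\{f(\bar a): f\in K\text{ is a function},\ \bar a\text{ is a finite tuple from }A,\ \bar a\in\operatorname{dom}f\}.$$
Then $K\prec K[A]\prec R$ by the Tarski–Vaught test, because Collection and Choice in $K$ provide Skolem functions on any set.

## 3. Three lemmas

The first lemma adapts the back-and-forth arguments of Ressayre and Gorbow for embeddings that fix an initial segment; see [G].

**Lemma 4.** *Let $R\models\mathrm{ZFC}$ be countable. Let $\beta<\beta'$ be nonstandard ordinals of $R$ such that $R(\beta)\models\mathrm{ZFC}$ and $R(\beta)\prec_{\mathbb L_R}R(\beta')$. For every $\varepsilon<\beta$ there is an isomorphism $R(\beta')\to R(\beta)$ that fixes $R(\varepsilon)$ pointwise.*

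*Proof.* Let $\bar a$ and $\bar c$ be tuples of the same finite length from $R(\beta')$ and $R(\beta)$ respectively. For $\eta<\beta$, write $\bar a\sim_\eta\bar c$ if, in $R$,
$$V_{\beta'}\models\varphi(\bar a,u)\iff V_\beta\models\varphi(\bar c,u)$$
for all $\varphi(\bar x,u)\in F_\eta$ and all $u\in V_{\varepsilon+\eta}$. Write $\bar a\sim\bar c$ if this holds for every standard $\eta$. The empty tuples are related by hypothesis.

Suppose $\bar a\sim\bar c$ and $a\in R(\beta')$. For standard $\eta$, let $v=V_{\varepsilon+\eta}$ and
$$p=\{\langle\varphi,u\rangle:\varphi(\bar x,x,u)\in F_\eta,\ u\in v,\ V_{\beta'}\models\varphi(\bar a,a,u)\}.$$
Then $R(\beta')$ satisfies
$$\exists x\bigwedge_{\varphi(\bar x,x,u)\in F_\eta}\forall u\in v\,\bigl(\varphi(\bar a,x,u)\leftrightarrow\langle\varphi,u\rangle\in p\bigr).$$
Naming each code $\varphi$ by its infinitary definition makes this an $\mathbb L_R$-statement about $\bar a$ and the single parameter $\langle p,v\rangle\in V_{\varepsilon+\eta+10}$. It therefore holds of $\bar c$ in $R(\beta)$. So some $c\in R(\beta)$ satisfies $\bar aa\sim_\eta\bar cc$.

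By overspill there is such a $c$ for a nonstandard $\eta$, and then $\bar aa\sim\bar cc$. The other direction is symmetric. Back-and-forth now gives an isomorphism. It fixes each $u\in R(\varepsilon)$ because it preserves the formula $x=u$. ∎

The next lemma uses Morley's method of extracting indiscernibles by the Erdős–Rado theorem, as in [KM].

**Lemma 5.** *Let $K\models\mathrm{ZFC}$ be countable. Suppose that, in $K$, $\gamma$ is an infinite ordinal, $\mu=\beth_\mu$, and $\operatorname{cf}\mu>|V_\gamma|$. For every linear order $J$ there is an elementary extension $N=K[t_j:j\in J]$, where the $t_j$ are increasing ordinals below $\mu$, such that:*

*(a) the $t_j$ are order indiscernibles over $K$;*

*(b) $N(\gamma)=K(\gamma)$;*

*(c) if $J$ and all the sets $\{k\in J:k<j\}$ have cofinality $\omega$, then every limit ordinal of $N$ has external cofinality $\omega$.*

*Proof.* In $K$, call a family $\mathcal H$ of uncountable subsets of $\mu$ *large* if $\sup\{|H|:H\in\mathcal H\}=\mu$. Given a large $\mathcal H$ and $f:[\mu]^n\to V_\gamma$, let $\mathcal H_v$ consist of the uncountable subsets of members of $\mathcal H$ that are homogeneous for $f$ with value $v$. Since $\mu$ is a strong limit cardinal, $\bigcup_v\mathcal H_v$ is large by Erdős–Rado. Since $\operatorname{cf}\mu>|V_\gamma|$, some $\mathcal H_v$ is large.

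Externally, list all such colourings $f\in K$ of standard arity. Starting from $\{\mu\}$, apply this refinement to each in turn, obtaining values $v_f$. Consider the elementary diagram of $K$ together with the assertions that the $t_j$ are increasing ordinals below $\mu$ and that
$$f(\{t_{j_1},\dots,t_{j_n}\})=v_f\qquad(j_1<\dots<j_n).$$
This theory is finitely satisfiable in $K$. Let $N$ be the hull of the $t_j$ in a model of it.

Formulas over $K$ define two-valued colourings, so (a) holds. Each element of $N(\gamma)$ is the value of a $V_\gamma$-valued colouring at some of the $t_j$, so (b) holds.

For (c) we first prove a monotonicity property. If $g\in K$ is an ordinal-valued function on $\mu^n$, and $\bar j,\bar k$ are increasing tuples with $j_r\le k_r$ for all $r$, then
$$g(t_{\bar j})\le g(t_{\bar k}).\tag{1}$$
By moving coordinates one at a time, starting with the last, we may assume that the tuples differ in just one place. If (1) fails, then by construction the reverse strict inequality holds for all similarly arranged tuples from some $H\in K$ that is uncountable in $K$. Fix the other coordinates in $H$, leaving an increasing $\omega$-sequence from $H$ available for the varying coordinate. This produces in $K$ an infinite descending sequence of ordinals, a contradiction.

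Now let $\lambda$ be a limit ordinal of $N$. Choose a finite $D\subseteq J$ with $\lambda\in K[t_j:j\in D]$. Each of the finitely many open intervals into which $D$ divides $J$ has cofinality $\omega$. Choose a countable $J_0\supseteq D$ that is cofinal in each of them.

Given $z<\lambda$, write $z=g(t_{\bar j})$, where $g$ is ordinal-valued and $\bar j$ is increasing and includes $D$. Move the coordinates outside $D$ upwards, within their intervals, to obtain an increasing tuple $\bar k$ from $J_0$. By (1) and indiscernibility, $z\le g(t_{\bar k})<\lambda$. So the ordinals below $\lambda$ in the countable model $K[t_j:j\in J_0]$ are cofinal in $\lambda$. ∎

The third lemma is due to Keisler and Morley [KM]; see also Hutchinson [H].

**Lemma 6.** *Let $R\models\mathrm{ZFC}$ be countable, and let $\kappa$ be an infinite regular cardinal of $R$. There is an elementary extension $R[x]$ such that $x<\kappa$, $x$ exceeds every ordinal of $R$ below $\kappa$, and no set of $R$ of size less than $\kappa$ acquires new elements.*

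*Proof.* List the functions $f_0,f_1,\dots\in R$ with domain $\kappa$ and range of size less than $\kappa$. By regularity, choose sets $\kappa\supseteq A_0\supseteq A_1\supseteq\cdots$, each in $R$ and of size $\kappa$, with $f_m$ constant on $A_m$. By compactness, realize the type
$$\{x\in A_m:m<\omega\}\cup\{x>\xi:\xi\in R,\ \xi<\kappa\},$$
and take the hull.

Suppose $s\in R$ and $|s|<\kappa$. Any element of $s$ in $R[x]$ can be written as $f(x)$ with $f:\kappa\to s$ in $R$. Then $f=f_m$ for some $m$, so $f(x)\in R$. ∎

## 4. Common setup and proof of Theorem 1(a)

Fix a countable condensable $K\models\mathrm{ZFC}$, and put $\mathbb L=\mathbb L_K$. Choose $\gamma\in\mathrm{Cond}(K)$. Since $K\cong K(\gamma)$, it suffices to construct the required extensions of $K(\gamma)$.

Choose $\mu\in K$ as in Lemma 5. By (E3), choose $\theta\in\mathrm{Cond}(K)$ above $\mu$. In $K$, let
$$C_\eta=\{\beta:\mu<\beta<\theta,\ V_\beta\prec_\eta V_\theta\}.$$
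For standard $\eta$, the set $C_\eta$ is unbounded in $\theta$ by (E1) and (E2), and it is $\mathbb L$-definable in $K(\theta)$ from $\mu$. Its order type is $\theta$. Otherwise its increasing enumeration, which is also $\mathbb L$-definable, would violate Collection in $K(\theta)$.

By overspill, $C_\delta$ has order type $\theta$ for some nonstandard $\delta$. Put $C=C_\delta$, and let $\langle e_\xi:\xi<\theta\rangle\in K$ be its increasing enumeration. The set $C$ is closed in $\theta$, by the elementary chain theorem applied in $K$. Each $\beta\in C$ satisfies $K(\beta)\prec K$, so $K$ satisfies $\beta=\beth_\beta=|V_\beta|$. The same is true of $\theta$.

Suppose $R\succ K$ and $R(\gamma)=K(\gamma)$. Since $\gamma$ is nonstandard, $\mathrm{WF}(R)=\mathrm{WF}(K)$. Moreover,
$$K(\gamma)\prec_{\mathbb L}R(\beta)\prec_{\mathbb L}R(\beta')\qquad\text{whenever }R\models\beta,\beta'\in C\wedge\beta<\beta'.\tag{2}$$
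Indeed, all three structures are $\mathbb L$-elementary in $R(\theta)$. For the last two, this holds because $\mathbb L\subseteq F_\delta$. For the first, transfer from $K$ to $R$, for each $\varphi\in\mathbb L$, the first-order statement that $V_\gamma$ and $V_\theta$ agree on $\varphi$.

**Proof of Theorem 1(a).** Take $N$ from Lemma 5 with $|J|=\nu$. Let $\beta^*=e_{\mu^{++}}$ and $M=N(\beta^*)$. Then $|M|=\nu$, and $M$ is an $\mathbb L$-elementary rank extension of $K(\gamma)$ by (2).

If $\beta\in K$ has cofinality greater than $\mu$, every function $\mu^n\to V_\beta$ belongs to $V_\beta$. Hence
$$N(\beta)=\{f(t_{\bar j}):f\in K(\beta),\ \operatorname{dom}f=\mu^n,\ \bar j\in J^n,\ n<\omega\}.\tag{3}$$
In particular, the ordinals of $K(\beta^*)$ are cofinal in those of $M$. So the ordinals $\beta=e_{\xi+\mu^+}$, for $\xi<\mu^{++}$ in $K$, are cofinal in $M$. Each has cofinality $\mu^+$ in $K$.

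Fix such a $\beta$. Lemma 4 gives an isomorphism $\sigma:K(\beta^*)\to K(\beta)$ that fixes $K(\mu+1)$ pointwise. For $f,g\in K(\beta^*)$ with domain $\mu^n$, the set $\{u:f(u)\in g(u)\}$ lies in $K(\mu+1)$. It therefore equals $\{u:\sigma(f)(u)\in\sigma(g)(u)\}$. The same holds with $=$ in place of $\in$.

By (3), the map $f(t_{\bar j})\mapsto\sigma(f)(t_{\bar j})$ is thus a well-defined isomorphism from $M$ onto $N(\beta)=M(\beta)$. By (2), $\beta\in\mathrm{Cond}(M)$. ∎

## 5. Proof of Theorem 1(b)

Keep $K,\gamma,\mu,\theta,C$ from Section 4, and fix a self-similar $I$ with $|I|\le\nu$.

### 5.1. The index order

Let $\bar I=I\cup\{\infty\}$, with $\infty$ last. For each $i\in I$, self-similarity gives an isomorphism $\sigma_i:\bar I\to\bar I_{\le i}$.

Embed $\bar I$ in a strongly $\nu^+$-homogeneous dense linear order without endpoints, of size at least $\nu$. By quantifier elimination, each $\sigma_i$ extends to an automorphism. Take a suborder of size $\nu$ that contains $\bar I$ and is closed under these automorphisms and their inverses. Replace each of its points by a copy of $\mathbb Q$, identifying the point with $0$ in its copy, and add one more copy of $\mathbb Q$ at the end.

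The resulting order $J\supseteq\bar I$ has size $\nu$ and satisfies the hypothesis of Lemma 5(c). Each $\sigma_i$ extends to an automorphism of $J$, which we also call $\sigma_i$. Let $N=K[t_j:j\in J]$ be given by Lemma 5.

### 5.2. One block of marked cardinals

In $K$, define for $\xi<\mu$
$$b(\xi)=e_{\omega\cdot\xi+1},\qquad \alpha(\xi)=e_{\omega\cdot\xi+\omega},\qquad E(\xi)=\{(2^{e_{\omega\cdot\xi+n}})^+:1\le n<\omega\}.$$
The set $E(\xi)$ has order type $\omega$, lies above $2^{b(\xi)}$, and is cofinal in $\alpha(\xi)$. If $\xi<\xi'<\mu$, then
$$\mu<b(\xi)<\alpha(\xi)<b(\xi').$$

Let $t$ be one of the $t_j$, and put $P=K[t]$. Write $b,\alpha,E$ for $b(t),\alpha(t),E(t)$.

**Lemma 7.** *There is $Q\succ P$ of cardinality $\aleph_1$ such that:*

*(a) every element of $Q$ is $f(y)$ for some $f\in K$ and $y\in Q(\alpha)$;*

*(b) $Q(b+1)=P(b+1)$;*

*(c) every member of $E$ has external cofinality $\omega_1$ in $Q$;*

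*(d) if $Q$ satisfies that $a$ is a set of infinite regular cardinals with $|a|\le b$ and $a\cap E=\varnothing$, then $(\prod a)^Q$ has an externally countable subset that is cofinal in the pointwise order.*

*Proof.* Build a continuous elementary chain $\langle P_\zeta:\zeta<\omega_1\rangle$ of countable models, starting with $P_0=P$. Obtain $P_{\zeta+1}=P_\zeta[x_\zeta]$ by applying Lemma 6 to a member of $E$. Use each of the countably many members that $E$ has in $P$ cofinally often. Let $Q$ be the union of the chain.

The generators $t$ and $x_\zeta$ lie below $\alpha$, which gives (a). The sets $E$ and $V_{b+1}$ have size less than $\min E$, so they never acquire new elements. This gives (b). For each $\kappa\in E$, the points $x_\zeta$ added at the stages devoted to $\kappa$ form an increasing cofinal $\omega_1$-sequence in $\kappa$. This gives (c).

For (d), it suffices to show that whenever $a\in P_\zeta$, the product $(\prod a)^{P_\zeta}$ is cofinal in $(\prod a)^{P_{\zeta+1}}$. By induction, the product at the first stage containing $a$ is then cofinal in $(\prod a)^Q$.

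Let $\kappa=(2^\rho)^+$, where $\rho\ge b$, be the cardinal used at stage $\zeta$. Write a given $p\in(\prod a)^{P_{\zeta+1}}$ as $f(x_\zeta)$, where $f:\kappa\to\prod a$ belongs to $P_\zeta$. We have
$$\Bigl|\prod(a\cap\kappa)\Bigr|\le(2^\rho)^b=2^\rho<\kappa,$$
so $p\restriction(a\cap\kappa)$ belongs to $P_\zeta$. Since $\kappa\notin a$, every other $\lambda\in a$ is a regular cardinal greater than $\kappa$. Define $q\in P_\zeta$ by
$$q(\lambda)=\begin{cases}p(\lambda)&\text{if }\lambda<\kappa,\\ \sup_{u<\kappa}f(u)(\lambda)&\text{if }\lambda>\kappa.\end{cases}$$
Then $q\in\prod a$ and $p\le q$ pointwise. ∎

### 5.3. Combining the blocks

Let $\mathfrak M\succ N$ be $\aleph_2$-saturated. For each $j\in J$, the map $f(t)\mapsto f(t_j)$ is an elementary embedding of $P$ into $N$ over $K$. Extend it, in any way, to an elementary embedding $\pi_j:Q\to\mathfrak M$. Put
$$b_j=b(t_j),\qquad\alpha_j=\alpha(t_j),\qquad E_j=E(t_j).$$
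For $X\subseteq J$, let
$$M_X=K\Bigl[\{t_j:j\in J\}\cup\bigcup_{j\in X}\pi_j[Q(\alpha)]\Bigr]\prec\mathfrak M.$$
Then $M_\varnothing=N$, and $\pi_j[Q]\subseteq M_X$ for $j\in X$ by Lemma 7(a).

Since $Q(\alpha)$ is closed under pairing, every element of $M_X$ has the form
$$f(\bar t,\pi_{j_1}(y_1),\dots,\pi_{j_m}(y_m)).\tag{4}$$
Here $f\in K$, $\bar t$ is a tuple of the indiscernibles, $j_1<\dots<j_m$ belong to $X$, and $y_r\in Q(\alpha)$. If $m\ge1$, the tuple of all arguments except the last has rank below $b_{j_m}$.

**Lemma 8.**

*(a) (Locality.) Let $Y$ be an initial segment of $X\subseteq J$. If $z\in M_X$ has rank below $b_j$ for every $j\in X\setminus Y$, then $z\in M_Y$.*

*(b) (Symmetry.) Every automorphism $\sigma$ of $J$ induces an automorphism of $M_J$ that maps $M_X$ onto $M_{\sigma[X]}$ and $\alpha_j$ to $\alpha_{\sigma(j)}$, for all $X$ and $j$.*

*Proof.* Both parts follow from an elimination property. For every function $f\in K$ and every $y\in Q(\alpha)$, there is a function $g\in K$ such that, for all $j\in J$ and all $w,z\in\mathfrak M(b_j)$,
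$$f(w,\pi_j(y))=z\iff g(w,t_j)=z.\tag{5}$$
To prove this, form in $Q$ the partial function
$$h=\{\langle w,z\rangle\in V_b\times V_b:f(w,y)=z\}.$$
It is a subset of $V_b$, so $h\in P$ by Lemma 7(b). Write $h=G(t)$ with $G\in K$, and put $g(w,\xi)=G(\xi)(w)$ wherever this is defined. Applying $\pi_j$ to the definition of $h$ gives (5). The function $g$ does not depend on $j$.

(a) Represent $z$ as in (4) with $m$ minimal. If $m\ge1$ and $j_m\notin Y$, then (5) replaces the last argument by the indiscernible $t_{j_m}$, contradicting minimality. So $m=0$ or $j_m\in Y$. In either case $z\in M_Y$.

(b) We show by induction on $m$ that, for every first-order formula $\varphi$ over $K$, the truth value of
$$\varphi(\bar t,\pi_{j_1}(y_1),\dots,\pi_{j_m}(y_m))\qquad(j_1<\dots<j_m)$$
is unchanged when $\sigma$ is applied to all indices, including those in $\bar t$. For $m=0$ this is indiscernibility.

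For $m\ge1$, regard all arguments but the last as a single tuple $w$. Let $f\in K$ be the characteristic function of $\varphi$ on $V_\theta\times V_\theta$, and take $g$ from (5) for $f$ and $y_m$. The original statement is equivalent to $g(w,t_{j_m})=1$. The shifted statement is equivalent to $g(w',t_{\sigma(j_m)})=1$, where $w'$ is the shifted tuple. These two statements are equivalent by the induction hypothesis.

Therefore $t_j\mapsto t_{\sigma(j)}$ and $\pi_j(y)\mapsto\pi_{\sigma(j)}(y)$ define a permutation of the generators that is elementary over $K$. It extends to the required automorphism of their hull. ∎

Locality with $Y=\varnothing$ gives
$$M_X(\mu+1)=N(\mu+1),\qquad\text{and hence}\qquad M_X(\gamma)=K(\gamma).\tag{6}$$
In particular, $M_X$ and $K$ have the same natural numbers. Since $E$ has order type $\omega$, it follows that for $j\in X$ the members of $E_j$ in $M_X$ are exactly the $\pi_j(\kappa)$ with $\kappa\in E$.

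### 5.4. Identifying the marked cardinals

For $R\models\mathrm{ZFC}$, let $U(R)$ be the set of infinite regular cardinals of $R$ that have uncountable external cofinality. Every isomorphism $R\to R'$ maps $U(R)$ onto $U(R')$.

**Lemma 9.** *$U(M_X)$ consists exactly of the members of the sets $E_j$, $j\in X$.*

*Proof.* Let $\lambda$ be an infinite regular cardinal of $M_X$.

*Case 1: $\lambda\le\mu$.* By (6) and Lemma 5(c), $\lambda$ has external cofinality $\omega$.

*Case 2: $\lambda>\mu$, and no $j\in X$ satisfies $b_j<\lambda\le\alpha_j$.* Put $Y=\{j\in X:\alpha_j<\lambda\}$. By locality, every $z<\lambda$ in $M_X$ belongs to $M_Y$. In $M_X$, let
$$s=\sup\bigl(\{\mu\}\cup\{\alpha(\xi):\xi<\mu,\ \alpha(\xi)<\lambda\}\bigr).$$
Regularity gives $s<\lambda$. Also $|V_s|=s$, because $s$ is a supremum of beth fixed points.

By (4), every $z<\lambda$ lies in $f[V_s]$ for some function $f\in K$. For each such $f$, the ordinal $\sup(\lambda\cap f[V_s])$ is below $\lambda$. As $K$ is countable, these ordinals form a countable cofinal subset of $\lambda$.

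*Case 3: $b_j<\lambda\le\alpha_j$ for some $j\in X$.* By locality, each ordinal $z\le\lambda$ of $M_X$ has the form $f(w,\pi_j(y))$, with $f\in K$, $y\in Q(\alpha)$, and $w$ of rank below $b_j$. Taking $A=f[V_b\times\{y\}]$ in $Q$, we obtain:
$$\text{each }z\le\lambda\text{ belongs to }\pi_j(A)\text{ for some }A\in Q\text{ with }|A|\le b.\tag{7}$$

Suppose first that $\lambda\in E_j$, say $\lambda=\pi_j(\kappa)$ with $\kappa\in E$. For $z<\lambda$ and $A$ as in (7), we have $\sup(A\cap\kappa)<\kappa$ and $z\le\pi_j(\sup(A\cap\kappa))$. So $\pi_j$ maps the predecessors of $\kappa$ cofinally into those of $\lambda$. By Lemma 7(c), $\lambda$ has external cofinality $\omega_1$.

Suppose now that $\lambda\notin E_j$. Apply (7) to $\lambda$ itself, and let $a\in Q$ be the set of regular cardinals in $A\setminus E$ that exceed $b$. Then $\lambda\in\pi_j(a)$. By Lemma 7(d), choose a cofinal family $\{p_n:n<\omega\}$ in $(\prod a)^Q$.

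Given $z<\lambda$, use (7) to choose $A'\in Q$ with $|A'|\le b$ and $z\in\pi_j(A')$. The function $p(\rho)=\sup(A'\cap\rho)$, for $\rho\in a$, belongs to $(\prod a)^Q$. So $p\le p_n$ for some $n$, and
$$z\le\pi_j(p)(\lambda)\le\pi_j(p_n)(\lambda)<\lambda.$$
Thus the countably many ordinals $\pi_j(p_n)(\lambda)$ are cofinal in $\lambda$. ∎

### 5.5. The model

Let
$$M=M_{\bar I}(\alpha_\infty).$$
It contains all the $t_j$, and $|M_{\bar I}|\le\nu$, so $|M|=\nu$. By (6) and (2), $M$ is an $\mathbb L$-elementary rank extension of $K(\gamma)$ with the same well-founded part. By (2) again, $M(\alpha_i)\prec_{\mathbb L}M$ for every $i\in I$.

Symmetry applied to $\sigma_i$, followed by locality, gives
$$M=M_{\bar I}(\alpha_\infty)\cong M_{\bar I_{\le i}}(\alpha_i)=M_{\bar I}(\alpha_i)=M(\alpha_i).$$
Hence $\alpha_i\in\mathrm{Cond}(M)$ for every $i\in I$.

For the converse, consider the following isomorphism-invariant property of a model $R\models\mathrm{ZFC}$.

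> $(*)$ The set $U(R)$ is unbounded in $\mathrm{Ord}^R$, and there is $\varepsilon\in\mathrm{Ord}^R$ such that every $x\in R$ whose members all lie in $U(R)$ and above $\varepsilon$ is finite in $R$.

By Lemma 9, $M$ has this property with $\varepsilon=b_\infty$. Indeed, the part of $U(M)$ above $b_\infty$ is $E_\infty$. In $M_{\bar I}$, this set has order type $\omega$ and is cofinal in $\alpha_\infty$. Any subset of it that belongs to $M$ is bounded in $\alpha_\infty$, and so is internally finite.

Suppose $\beta\in\mathrm{Ord}^M$ and $M(\beta)\cong M$. Then $\beta$ is a limit ordinal above $\omega$, so $U(M(\beta))$ is the part of $U(M)$ below $\beta$. Let $\varepsilon$ witness $(*)$ for $M(\beta)$. Choose $\lambda\in U(M(\beta))$ above $\varepsilon$. By Lemma 9, $\lambda\in E_i$ for some $i\in\bar I$.

- If $\alpha_i<\beta$, then $\{\kappa\in E_i:\kappa\ge\lambda\}$ belongs to $M(\beta)$ and is infinite there. This contradicts the choice of $\varepsilon$.
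- If $\beta<\alpha_i$, then $E_i\cap\beta$ is nonempty and internally finite. Its maximum is the largest element of $U(M(\beta))$. This contradicts unboundedness.

So $\beta=\alpha_i$, and $i\ne\infty$ because $\beta\in M$. We have proved
$$\{\beta:M(\beta)\cong M\}=\mathrm{Cond}(M)=\{\alpha_i:i\in I\}.$$
This set has order type $I$ and is bounded by $b_\infty\in M$. Theorem 1 follows. ∎

## 6. Proofs of Corollary 2 and Theorem 3

**Proof of Corollary 2.** If $\alpha\in\mathrm{Cond}(M)$, the definitions give
$$\mathrm{Cond}(M(\alpha))=\{\beta\in\mathrm{Cond}(M):\beta<\alpha\}.$$
An isomorphism $M\to M(\alpha)$ maps $\mathrm{Cond}(M)$ onto this set. So $\mathrm{Cond}(M)$ is always self-similar, and its size is at most $|M|$.

Conversely, $T$ has a countable recursively saturated model, which is condensable by the Barwise–Schlipf theorem [E, Theorem 1.1]. Theorem 1(b) then realizes every self-similar order of size at most $\nu$ as a bounded spectrum.

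If $M$ is countable and condensable, then $\mathrm{Cond}(M)$ has no last element by (E3). Self-similarity makes it dense and without a first element, so it is isomorphic to $\mathbb Q$. ∎

**Proof of Theorem 3.** Each of (3) and (4) implies (1), and (1) implies (2) by (E2).

An elementary rank extension of a definably well-founded model is definably well-founded. By Theorem 1, it therefore suffices to derive from (2) a countable, definably well-founded, cofinally condensable model of ZFC.

Let $K$ satisfy (2). It is $\omega$-standard, since $\omega$ is definable. By (E1), there is $\alpha_0$ with $K(\alpha_0)\prec K$. Inside $K$, let $\tau$ be the supremum of the ordinals definable without parameters in $V_{\alpha_0}$. These are exactly the definable ordinals of $K$. They are all standard, so $\tau$ is standard.

For each $n$, the ordinals $\beta$ with $V_\beta\prec_{\Sigma_n}V$ form a closed unbounded class of $K$ that is definable without parameters. Its first member above any definable ordinal is again definable. So this class is unbounded in $\tau$ and contains $\tau$. Hence $K(\tau)\prec K$. (This argument goes back to Montague and Vaught [MV].)

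Let $\Phi(\eta)$ be the following first-order statement, with parameter $\tau$:

> There is $\alpha>\max(\eta,\tau)$ such that $V_\tau\prec V_\alpha$ and $V_\alpha$ satisfies Separation and Collection for all formulas in $F_\eta$.

For standard $\eta$, these instances of Separation and Collection all lie in $F_{\eta'}$ for a single standard $\eta'\ge\omega$. By (E1), $K\models\Phi(\eta)$.

We next find a countable $R\models\mathrm{ZFC}$ in which $R(\tau)$ is a well-founded model of ZFC and $\Phi(\eta)$ holds for some nonstandard $\eta$.

- If $K$ is nonstandard, overspill gives a nonstandard $\eta$ with $K\models\Phi(\eta)$. Take a countable $R\prec K$ containing $\tau$, $\eta$, and the terms of an infinite descending sequence below $\eta$.
- If $K$ is well-founded, then $K\models\forall\eta\,\Phi(\eta)$. Take a countable elementary submodel containing $\tau$, and apply Lemma 5 to it with $\gamma=\tau$ and $J=\mathbb Q$. The resulting model $R$ is countable and nonstandard, and $R(\tau)$ is well-founded. Any nonstandard $\eta$ will do.

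Let $\alpha$ witness $\Phi(\eta)$ in $R$, and put $M=R(\alpha)$. Since $R(\tau)\prec M$, the model $M$ satisfies ZFC and is definably well-founded. Since $\eta<\alpha$ is nonstandard, $\mathbb L_M=\mathbb L_R\subseteq F_\eta$. Thus $M\models\mathrm{ZF}(\mathbb L_M)$.

Given a nonstandard $\varepsilon<\alpha$, apply (E1) to $M$ and then overspill in $R$. This yields $\beta$ with $\varepsilon<\beta<\alpha$ and $R(\beta)\prec_{\mathbb L_M}M$. By Lemma 4, $R(\beta)\cong M$. So $M$ is cofinally condensable. ∎

**Comparison with Enayat's hypothesis.** Suppose $W$ is a transitive model of ZFC with a strongly inaccessible cardinal $\lambda$. Then $K=W(\lambda)$ satisfies $\mathrm{ZF}(\mathbb L_K)$, because $W$ computes infinitary satisfaction over $K$ correctly. So the hypothesis of [E, Theorem A] implies (2).

Now take such a $W$ of least height. The same argument, carried out in $W$, shows that $W$ satisfies (2), and hence all four statements of Theorem 3. By minimality, $W$ also satisfies that ZFC + "there is an inaccessible cardinal" has no well-founded model. Thus, provided Enayat's hypothesis is consistent with ZFC, condition (2) is strictly weaker.

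## References

[B] J. Barwise, *Admissible Sets and Structures*, Springer, 1975.

[BC] S. Barbina and K. Chicot, *Towards a classification of countable 1-transitive trees: countable lower 1-transitive linear orders*, arXiv:1504.03372.

[BS] J. Barwise and J. Schlipf, *An introduction to recursively saturated and resplendent models*, J. Symbolic Logic 41 (1976).

[E] A. Enayat, *Condensable models of set theory*, Arch. Math. Logic 61 (2022); arXiv:1910.04029. Numbering follows the arXiv version.

[G] P. K. Gorbow, *Rank-initial embeddings of non-standard models of set theory*, Arch. Math. Logic 59 (2020); arXiv:2106.08724.

[H] J. E. Hutchinson, *Elementary extensions of countable models of set theory*, J. Symbolic Logic 41 (1976).

[KM] H. J. Keisler and M. Morley, *Elementary extensions of models of set theory*, Israel J. Math. 6 (1968).

[MV] R. Montague and R. L. Vaught, *Natural models of set theories*, Fund. Math. 47 (1959).

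[S] J. Schlipf, *Toward model theory through recursive saturation*, J. Symbolic Logic 43 (1978).
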